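\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\Fin}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of compact reduction in Lipschitz free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aliaga, No\^us, Petitjean and Proch\'azka that weakly precompact subsets of a Lipschitz free space are tight, including the statement about approximating operators. The proof uses a single family of cut-off operators and treats bounded and unbounded metric spaces at once. Beyond the basic properties of free spaces, it requires only the Hahn--Banach theorem and Schur's theorem on $\ell_1$.
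\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the least Lipschitz constant $\norm{f}_L$. Each $x\in M$ defines a functional $\delta(x)\colon f\mapsto f(x)$, and the \emph{Lipschitz free space} over $M$ is
\[
\Free(M)=\overline{\lspan}\,\{\delta(x):x\in M\}\subset\Lip_0(M)^*.
\]

Kalton \cite[Lemma 4.5]{Kalton} discovered that, for bounded $M$, a weakly null sequence in $\Free(M)$ is concentrated on finitely many small balls, up to a small error. Aliaga, No\^us, Petitjean and Proch\'azka \cite{ANPP} developed this into the \emph{compact reduction} principle. For any complete $M$, a weakly precompact subset of $\Free(M)$ can be approximated uniformly, and in a linear way, from the free space over a compact subset of $M$ (Theorem~\ref{thm:main} below).

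Their proof has three parts. Kalton's lemma is first extended to weakly precompact sets by a gliding hump argument. Two further lemmas and a proposition remove the assumption that $M$ is bounded. Finally, an iteration based on the theory of supports and the intersection theorem of \cite{AP,APPP} produces the compact set and the operators. Albiac, Ansorena, C\'uth and Doucha \cite[Section 6.3]{AACD} later deduced tightness in the unbounded case from the bounded one, by constructing a bounded metric space with an isomorphic free space. Aliaga, Perneck\'a and Quero \cite[Theorem 2.7]{APQ} shortened the first two parts and extended the result to (V$^*$)-sets, and a further strengthening is due to Aliaga, Petitjean, Proch\'azka and Veeorg \cite{APPV}. Both \cite{APQ} and \cite{APPV} begin with a reduction to a ball and quote the third part from \cite{ANPP}. See \cite[Section 5]{Aliaga} for a recent exposition.

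Here we prove the whole theorem without using any of these results. The main idea is to measure the distance from $x$ to a finite set $E$ by the quotient
\[
\frac{d(x,E)}{1+d(x,0)}.
\]
Cutting off at a fixed level of this quotient gives operators on $\Free(M)$ with a norm bound \emph{independent of $E$}, so no reduction to bounded spaces is needed. These operators then serve two purposes. Products of two of them yield the disjointly supported functions required in Kalton's argument, with no extension formula. An infinite product of them yields the linear approximation. Each new factor is placed on the right, so that all errors are estimated on the original set and there are no supports to keep track of.

Several ingredients are borrowed. The plan of approximating at each scale and then composing multiplication operators is that of \cite{ANPP}, and such operators were studied in \cite{AP,APPP}. Testing against disjointly supported functions goes back to \cite{Kalton}. Our use of an operator into $\ell_1$ is a form of the argument with weakly unconditionally Cauchy series in \cite{APQ}. Division by the distance to the base point is also the idea behind the product on $\Lip_0(M)$ introduced in \cite{AACD}. The one special case of the intersection theorem that we need is proved by a standard truncation.

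The theorem is stated in Section~\ref{s:tight} and proved in Section~\ref{s:proof}. Section~\ref{s:remark} shows that the same argument covers \cite[Theorem 3.2]{ANPP} and \cite[Theorem 2.7]{APQ}.

\subsection{Notation}

From now on $M$ is complete. We write $B_X$ for the closed unit ball of a Banach space $X$, and $t^+=\max\{t,0\}$. \emph{Operator} means bounded linear operator. Let $\Fin$ be the family of all finite subsets of $M$ containing $0$, and put $[E]_r=\{x\in M:d(x,E)\leq r\}$. If $0\in N\subset M$, we identify $\Free(N)$ as usual with the closed linear span of $\delta(N)$ in $\Free(M)$.

We use the following textbook facts; see \cite[Chapter 3]{Weaver} for the first two and \cite[Section 2.3]{AK} for the third.
\begin{itemize}
\item[(A)] The map $\delta$ is an isometry with $\delta(0)=0$. If $X$ is a Banach space and $G\colon M\to X$ is $L$-Lipschitz with $G(0)=0$, then there is an operator $\widehat G\colon\Free(M)\to X$ with $\widehat G\circ\delta=G$ and $\|\widehat G\|\leq L$.
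\item[(B)] $\Free(M)^*=\Lip_0(M)$ isometrically, and a bounded sequence in $\Lip_0(M)$ that converges pointwise converges weak$^*$.
\item[(C)] (Schur) Every weakly Cauchy sequence in $\ell_1$ converges in norm.
\end{itemize}

\section{Tightness of weakly precompact sets}\label{s:tight}

We keep the terminology of \cite{ANPP}.

\begin{definition}
A set $W\subset\Free(M)$ is \emph{tight} if each $\ep>0$ admits a compact set $K$ with $0\in K\subset M$ and $W\subset\Free(K)+\ep B_{\Free(M)}$.
\end{definition}

\begin{definition}
A set $W$ in a Banach space is \emph{weakly precompact} if from any sequence in $W$ one can extract a weakly Cauchy subsequence, that is, one along which every continuous linear functional converges.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{ANPP}}]\label{thm:main}
Suppose that $M$ is complete, $W\subset\Free(M)$ is weakly precompact and $\ep>0$. Then one can find a compact set $K$ with $0\in K\subset M$, a linear map $T\colon\lspan(W)\to\Free(K)$ and operators $T_n\colon\Free(M)\to\Free(M)$ such that
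\[
\sup_{\mu\in W}\norm{\mu-T\mu}\leq\ep
\qquad\text{and}\qquad
\lim_{n\to\infty}\sup_{\mu\in W}\norm{T_n\mu-T\mu}=0.
\]
In particular, $W$ is tight.
\end{theorem}

The operators $T_n$ matter in the applications. They ensure, for example, that $T$ takes weakly Cauchy sequences in $W$ to weakly Cauchy sequences. This is how weak sequential completeness of $\Free(M)$ is reduced to compact subsets of $M$. We refer to \cite[Section 2]{ANPP} for this and the other consequences.

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Put $\rho(x)=1+d(x,0)$. For $E\in\Fin$ and $r>0$ define
\[
q_E(x)=\frac{d(x,E)}{\rho(x)},\qquad
h_{E,r}(x)=\min\Big\{1,\Big(2-\frac{q_E(x)}{r}\Big)^+\Big\}.
\]
Both functions are continuous and take values in $[0,1]$, since $0\in E$. Enlarging $E$ can only decrease $q_E$. We have $h_{E,r}=1$ where $q_E\leq r$, and $h_{E,r}=0$ where $q_E\geq 2r$.

\begin{lemma}\label{lm:cutoff}
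There is an operator $P_{E,r}$ on $\Free(M)$, of norm at most $1+2/r$, such that $P_{E,r}\delta(x)=h_{E,r}(x)\delta(x)$ for all $x\in M$. Its adjoint is multiplication by $h_{E,r}$, and
\begin{equation}\label{eq:dist}
\norm{\mu-P_{E,r}\mu}\leq(2+2/r)\dist\big(\mu,\Free([E]_r)\big)
\qquad(\mu\in\Free(M)).
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_E$ and $h=h_{E,r}$. For $x,y\in M$,
\[
\rho(x)\,|q(x)-q(y)|=\big|d(x,E)-d(y,E)+q(y)\big(\rho(y)-\rho(x)\big)\big|\leq 2d(x,y).
\]
Since $\norm{\delta(x)}\leq\rho(x)$ and $|h(x)-h(y)|\leq|q(x)-q(y)|/r$, we get
\[
\norm{h(x)\delta(x)-h(y)\delta(y)}\leq\rho(x)\,|h(x)-h(y)|+h(y)\,d(x,y)\leq(1+2/r)\,d(x,y).
\]
So (A) provides $P_{E,r}$, and $(P_{E,r}^*f)(x)=\duality{f,P_{E,r}\delta(x)}=h(x)f(x)$. As $h=1$ on $[E]_r$, the operator $I-P_{E,r}$ vanishes on $\Free([E]_r)$, which gives \eqref{eq:dist}.
\end{proof}

Consider the following condition on a set $W\subset\Free(M)$:
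\begin{equation}\label{eq:star}
\inf_{E\in\Fin}\,\sup_{\mu\in W}\norm{\mu-P_{E,r}\mu}=0\quad\text{for every }r>0.\tag{$*$}
\end{equation}
We show first that it implies the desired conclusion, and then that weakly precompact sets satisfy it.

\begin{theorem}\label{thm:product}
The conclusion of Theorem~\ref{thm:main} holds for every set $W\subset\Free(M)$ satisfying \eqref{eq:star} and every $\ep>0$.
\end{theorem}

\begin{proof}
\emph{The operators.} Let $T_0=I$. Given $T_{n-1}$, use \eqref{eq:star} to choose $E_n\in\Fin$ so that $P_n=P_{E_n,2^{-n-1}}$ satisfies
\[
\norm{T_{n-1}}\,\norm{\mu-P_n\mu}\leq 2^{-n}\ep\qquad(\mu\in W),
\]
and set $T_n=T_{n-1}P_n$. Then $\norm{T_{n-1}\mu-T_n\mu}\leq2^{-n}\ep$ for $\mu\in W$. Hence $T\mu=\lim_nT_n\mu$ exists on $W$, and therefore on $\lspan(W)$, where it defines a linear map. Moreover
\[
\norm{T_n\mu-T\mu}\leq2^{-n}\ep\qquad(\mu\in W,\ n\geq0).
\]
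This contains both required estimates. It remains to find a compact set $K$ such that $T$ takes values in $\Free(K)$.

\emph{The compact set.} Let
\[
K_n=\{x\in M:q_{E_j}(x)\leq2^{-j}\text{ for }1\leq j\leq n\},\qquad K=\bigcap_{n\geq1}K_n.
\]
The sets $K_n$ are closed, decreasing, and contain $0$. For $x\in K_1$ we have
\[
\rho(x)\leq\max_{E_1}\rho+d(x,E_1)\leq\max_{E_1}\rho+\tfrac12\rho(x),
\]
so $\rho\leq R:=2\max_{E_1}\rho$ on $K_1$. Thus $K_n\subset[E_n]_{2^{-n}R}$ for all $n$. Consequently, any sequence $(x_n)$ with $x_n\in K_n$ is totally bounded. By completeness it has a convergent subsequence, and the limit lies in $K$. In particular, $K$ is compact.

\emph{The range of $T$.} Fix $\mu\in\lspan(W)$. The vector $T_k\delta(x)$ is a multiple of $\delta(x)$, and it is zero if $x\notin K_k$. So $T_k$ takes values in $\Free(K_n)$ whenever $k\geq n$, and hence $T\mu\in\Free(K_n)$ for all $n$.

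By the Hahn--Banach theorem, it suffices to show that $\duality{f,T\mu}=0$ for every $f\in\Lip_0(M)$ vanishing on $K$. Taking positive and negative parts, we may assume $f\geq0$. The numbers $s_n=\sup_{K_n}f$ decrease to $0$. Otherwise there would be points $x_n\in K_n$ with $\inf_nf(x_n)>0$, and these would cluster at a point of $K$ where $f>0$. The functions $f_n=(f-s_n)^+$ vanish on $K_n$, satisfy $\norm{f_n}_L\leq\norm{f}_L$ and converge pointwise to $f$. By (B),
\[
\duality{f,T\mu}=\lim_n\duality{f_n,T\mu}=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:star}
Every weakly precompact set $W\subset\Free(M)$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
Suppose that the infimum in \eqref{eq:star} exceeds some $\ep>0$ for some $r>0$. Let $E_1=\{0\}$. Given $E_n\in\Fin$, choose $\mu_n\in W$ such that $\nu_n=(I-P_{E_n,r})\mu_n$ has norm greater than $\ep$. By \eqref{eq:dist} and the density of $\lspan\delta(M)$, we can make $P_{E,r/2}\nu_n$ as close to $\nu_n$ as we wish by taking $E$ large. So there are $E_{n+1}\in\Fin$ containing $E_n$ and $f_n\in B_{\Lip_0(M)}$ with
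\[
\duality{f_n,P_{E_{n+1},r/2}(I-P_{E_n,r})\mu_n}>\ep.
\]
By Lemma~\ref{lm:cutoff}, the functions
\[
g_n=(1-h_{E_n,r})\,h_{E_{n+1},r/2}\,f_n\in\Lip_0(M)
\]
then satisfy $\duality{g_n,\mu_n}>\ep$ and $\norm{g_n}_L\leq L:=(2+2/r)(1+4/r)$.

If $g_n(x)\neq0$, then
\[
q_{E_{n+1}}(x)<r<q_{E_n}(x).
\]
For fixed $x$ this happens for at most one $n$, because the sequence $(q_{E_n}(x))_n$ is nonincreasing. Therefore $G(x)=(g_n(x))_n$ defines a map $G\colon M\to\ell_1$ with $G(0)=0$. It is $2L$-Lipschitz, as $G(x)-G(y)$ has at most two nonzero coordinates. Its linearization $\widehat G\colon\Free(M)\to\ell_1$ is given by $\widehat G\mu=(\duality{g_n,\mu})_n$.

Take a weakly Cauchy subsequence $(\mu_{n_k})_k$. By (C), $\widehat G\mu_{n_k}$ converges in norm to some $a=(a_n)_n\in\ell_1$. This yields the contradiction
\[
\ep<\duality{g_{n_k},\mu_{n_k}}\leq\|\widehat G\mu_{n_k}-a\|_1+|a_{n_k}|\longrightarrow0.\qedhere
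\]
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:product} and Proposition~\ref{prop:star}.

\section{A remark about Kalton's property and (V$^*$)-sets}\label{s:remark}

In \cite{ANPP}, a set $W\subset\Free(M)$ is said to have \emph{Kalton's property} if for all $r,\ep>0$ there is $E\in\Fin$ with $W\subset\Free([E]_r)+\ep B_{\Free(M)}$. The conclusion of Theorem~\ref{thm:main} is proved there for all such sets \cite[Theorem 3.2]{ANPP}. This version also follows from Section~\ref{s:proof}.

\begin{proposition}
For any set $W\subset\Free(M)$, the following are equivalent:
\begin{itemize}
\item[(i)] $W$ is tight;
\item[(ii)] $W$ has Kalton's property;
\item[(iii)] $W$ satisfies \eqref{eq:star};
\item[(iv)] the conclusion of Theorem~\ref{thm:main} holds for $W$ and every $\ep>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $r>0$, a compact set is contained in $[E]_r$ for some $E\in\Fin$, so (i) implies (ii). Inequality \eqref{eq:dist} shows that (ii) implies (iii). Theorem~\ref{thm:product} says that (iii) implies (iv), and (iv) plainly implies (i).
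\end{proof}

Finally, weak precompactness entered the proof of Proposition~\ref{prop:star} only to give $(\widehat G\mu_n)_n$ a norm convergent subsequence. Thus Theorem~\ref{thm:main} holds, with the same proof, for every set $W$ whose image under each operator $\Free(M)\to\ell_1$ is relatively compact. These are exactly the (V$^*$)-sets \cite[Proposition 1.1]{Bombal}, so we also recover \cite[Theorem 2.7]{APQ}.

\end{document}
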